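\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{The Jante's law process has a Brownian large-population limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Jante's law process, or randomized Keynesian beauty contest, $N$ individuals hold opinions in $[0,1]^d$, and the opinion furthest from the centre of mass is repeatedly replaced by a uniform one. All opinions but one converge to a random point $\xi_N$, whose law Crane and Volkov proved to be absolutely continuous. We determine this law in the limit $N\to\infty$, in every dimension, for independent uniform initial opinions. The point $\xi_N$ remains random and converges in distribution to
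\[
\left(\tfrac12,\dots,\tfrac12\right)+\frac12\int_0^1\frac{\beta(r^{2d+2})}{|\beta(r^{2d+2})|}\dd r\,,
\]
where $\beta$ is a $d$-dimensional Brownian motion. Up to translation and scaling, the same law arises for a large class of convex bodies, and we also obtain the scaling limit of the whole trajectory. For $d=1$ this answers a question of Grinfeld, Volkov and Wade: the limit is a weighted Brownian occupation time, and it is not a Beta distribution.
\end{abstract}

\section{Introduction}
\subsection{The process and its limit point}
Fix a bounded convex body $\B\subset\R^d$ and an integer $N\ge3$, and put $M=N-1$. We write $\lambda$ for Lebesgue measure and $B(x,r)$ for the \emph{closed} Euclidean ball. Let $\zeta_1,\zeta_2,\dots$ be independent and uniform on $\B$. Set $X'(M)=\{\zeta_1,\dots,\zeta_M\}$. For $n\ge M$, form $X'(n+1)$ from the $N$ points of $X'(n)\cup\{\zeta_{n+1}\}$ by discarding the one furthest from their centre of mass. The set $X'(n)$ is the \emph{core} of the Jante's law process started from independent uniform opinions.

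Grinfeld, Volkov and Wade \cite{GVW} introduced the model for $\B=[0,1]^d$ and proved that the core a.s.\ converges to a random point $\xi_N$. Kennerberg and Volkov \cite{KV} extended this to other sampling laws. Crane and Volkov \cite{CV} proved that the law of $\xi_N$ is absolutely continuous for every convex body. These theorems concern fixed $N$ and do not identify the law. The simulations for $d=1$ in \cite[\S3]{GVW} resemble symmetric Beta distributions, and that paper raises the question whether $\xi_N$ converges in distribution as $N\to\infty$. \textbf{We prove that it does, in every dimension, and we identify the limit.}

The answer is not given by a law of large numbers. Once the core lies inside $\B$, the uniform distribution exerts no restoring force on it, and sampling fluctuations of relative size $N^{-1/2}$ steer it through a distance of order one.

\begin{defn}
The body $\B$ is \emph{centred} at $o$, with inradius $\rho$, if
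\begin{itemize}
\item[(C1)] $\lambda(\B\cap B(x,r))\le\lambda(\B\cap B(o,r))$ for all $x\in\R^d$ and $r>0$;
\item[(C2)] $B(o,\rho)$ is the unique largest ball contained in $\B$.
\end{itemize}
\end{defn}
Condition (C1) holds whenever $o$ is the only point fixed by all isometries of $\B$. Indeed, by the Brunn--Minkowski inequality the maximizers of $x\mapsto\lambda(\B\cap B(x,r))$ form an invariant compact convex set, and its centroid is a fixed point. So cubes, regular simplices and all centrally symmetric strictly convex bodies are centred.

\subsection{A change of clock}
Except in the statement of Theorem~\ref{T:point}, we normalize so that $o=0$ and $\rho=1$. Let $m$ be the multiple of $\lambda$ for which $m(B(x,r))=r^d$, and put $L=m(\B)\ge1$. \emph{Time} $s\ge s_*:=1/L$ means step
\[
n(s)=\lfloor MLs\rfloor\,.
\]
For $s\ge1$, a ball of radius $s^{-1/d}$ inside $\B$ has received about $M$ sample points by time $s$. This will turn out to be the radius of the core. For $0<r\le1$, let $\Gamma_N(r)$ be the centre of mass of $X'(n(r^{-d}))$, and let $\Gamma_N(0)=\xi_N$.

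\subsection{Outline and results}
Let $\beta$ be a standard Brownian motion in $\R^d$. Put $U(v)=v/|v|$, with $U(0)=0$, and define
\[
\Gamma(r)=\int_r^1U\big(\beta(u^{2d+2})\big)\dd u\,,\qquad \Xi_d=\Gamma(0)\,.
\]

\begin{thm}\label{T:point}
Let $d\ge1$ and let $\B$ be centred at $o$ with inradius $\rho$. Then $\xi_N$ converges in distribution to $o+\rho\,\Xi_d$ as $N\to\infty$.
\end{thm}

This is the value at $r=0$ of a functional limit theorem.

\begin{thm}\label{T:path}
Let $\B$ be centred at $0$ with inradius $1$. Then $\Gamma_N$ converges in distribution to $\Gamma$, for the uniform norm on $[0,1]$. For each $r\in(0,1]$, the bounded Lipschitz distance between the empirical measure of $X'(n(r^{-d}))$ and the uniform distribution on $B(\Gamma_N(r),r)$ tends to $0$ in probability.
\end{thm}

Thus a large core is a shrinking ball whose centre moves exactly as fast as its radius decreases, in a direction set by a Brownian motion. In particular, the limit forgets the shape of $\B$: in a cube it is rotationally invariant and avoids the corners.

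\begin{thm}\label{T:law}
The law of $\Xi_d$ is absolutely continuous, with support $B(0,1)$. For $\B=[0,1]$, the limit of $\xi_N$ is $\xi_\infty=\int_0^1\one\{\beta(r^4)>0\}\dd r$, and
\[
\operatorname{Var}\xi_\infty=\frac1{2\pi}\int_0^1\arcsin(u^2)\dd u=0.0593\ldots,\qquad
\P(\xi_\infty\le x)=x^{2+o(1)}\quad(x\downarrow0)\,.
\]
Consequently $\xi_\infty$ does not have a Beta distribution.
\end{thm}

After some preliminaries in \S\ref{S:prelim}, we show in \S\ref{S:ball} that the core is close to a nested family of balls. In \S\ref{S:energy} we examine the decrease of its moment of inertia at the finer scale $N^{-1/2}$. This forces the centre to solve a differential equation driven by a rough Gaussian field.

The main difficulty is that the particle system sees all the points inside the core, so we do not know in advance that a limiting path is adapted to any useful filtration. We overcome this in \S\ref{S:unique} by proving a uniqueness statement among \emph{all} paths, adapted or not. Theorems~\ref{T:point} and~\ref{T:path} follow in \S\ref{S:proofs}, and Theorem~\ref{T:law} is proved in \S\ref{S:law}. We do not treat bodies that are not centred, or other initial conditions.

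\subsection{Related models and methods}
The law of $\Xi_1$ belongs to a family of generalized arcsine laws studied, in connection with persistence, by Dhar and Majumdar \cite{DM} and by De Smedt, Godr\`eche and Luck \cite{DGL}. It is the case $\alpha=2$ of \cite{DGL}, where the moments and the behaviour near the endpoints are analysed. What is new for $d=1$ is its appearance in the Jante's law process. Another model of randomly shrinking sets, T\'oth's diminishing process, has an arcsine limit on the line \cite{AKV}.

The moment of inertia has served as a Lyapunov function since \cite{GVW}. Recovering an equation of motion from a sharp energy inequality is De Giorgi's idea; see \cite{SS} for its use in passing to a limit. Path-by-path uniqueness goes back to Davie \cite{Davie}, and we follow Shaposhnikov \cite{Sha} in deducing it from H\"older continuity of a flow. See \cite{CHR} for recent work on uniqueness for random H\"older velocity fields. The flow and its estimate in \S\ref{S:unique} are built for the present problem. They use successive Gaussian conditioning, as in \cite{Bol}.

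\section{Preliminaries}\label{S:prelim}
Let $\mu[n]$ be the centre of mass of $X'(n)$, and put
\[
A[n]=\max_{x\in X'(n)}|x-\mu[n]|\,,\qquad G[n]=\frac1M\sum_{x\in X'(n)}|x-\mu[n]|^2\,.
\]
We write $\mu_s,A_s,G_s$ for the values at step $n(s)$. For $c\in\R^d$ and $a\ge0$, define
\[
k_{c,a}(x)=(a-|x-c|^2)_+\,,\qquad h(c,a)=\int_\B k_{c,a}\dd m\,,\qquad p(c,a)=m(\B\cap B(c,\sqrt a))\,.
\]
Then $\partial_ah=p$, so $h$ is convex in $a$. By (C1), $p(c,a)\le p(0,a)$ and $h(c,a)\le h(0,a)$.

\begin{lemma}\label{L:step}
We have $G[n+1]\le G[n]-M^{-1}k_{\mu[n],A[n]^2}(\zeta_{n+1})$. The point discarded at this step is at distance at least $A[n]-2\operatorname{diam}(\B)/N$ from $\mu[n]$.
\end{lemma}
\begin{proof}
Let $\bar\mu$ be the centre of mass of the $N$ points. Deleting $y$ reduces the sum of squared distances to the centre of mass by $(N/M)|y-\bar\mu|^2$. So $X'(n+1)$ minimizes $G$ among the $M$-point subsets. If $|\zeta_{n+1}-\mu[n]|<A[n]$, compare it with the subset in which $\zeta_{n+1}$ replaces the point of $X'(n)$ furthest from $\mu[n]$, and measure distances from $\mu[n]$. Otherwise compare it with $X'(n)$. The second claim holds because $|\bar\mu-\mu[n]|\le\operatorname{diam}(\B)/N$.
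\end{proof}

The next bound does not depend on $N$.

\begin{lemma}\label{L:length}
$\displaystyle\E\sum_{i\ge n}|\mu[i+1]-\mu[i]|\le 11\cdot6^d\,\E\sqrt{G[n]}$.
\end{lemma}
\begin{proof}
Condition on the first $i$ samples and drop the index. Let $q$ be the probability that $\zeta_{i+1}$ enters the core. It can enter only from $B(\mu,3A)$, by \cite[Lemma 3]{CV}, and then the centre moves by at most $4A/M$. By convexity of $\B$ (see \cite[Lemma 7]{CV}), $\zeta_{i+1}\in B(\mu,A/2)$ with probability at least $6^{-d}q$. In that case $G$ decreases by at least $3A^2/(4M)$. Since $G\le A^2$, it follows that $\sqrt G$ decreases by at least $3A/(8M)$. So the expected displacement is at most $\frac{32}3 6^d$ times the expected decrease of $\sqrt G$. Now sum over $i$.
\end{proof}

Fix $S>1$ and put $\eps=M^{-1/2}$. The symbols $O_\P$ and $o_\P$ refer to $N\to\infty$ and are \emph{uniform over all time variables up to $S$}. Constants $C$ may depend on $\B$ and $S$, but not on $N$. Define the measures
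\[
P_s=\frac1M\sum_{i\le n(s)}\delta_{\zeta_i}\,,\qquad \pi_s=\frac1M\sum_{x\in X'(n(s))}\delta_x\,,\qquad Z_s=\eps^{-1}\big(P_s-s\,m|_\B\big)\,.
\]
The measure $P_s-\pi_s$ records the discarded points, so it is non-negative and increases with $s$. Put
\[
Q_N(s,c,r)=Z_s(\one_{B(c,r)})\,,\qquad D_N(s,c,r)=Z_s\big((x-c)\one_{B(c,r)}\big)\,.
\]

Let $W$ be white noise on $[0,\infty)\times\R^d$ with intensity $\mathrm{d}s\otimes m$, and write $W_s(g)=W(\one_{[0,s]}\otimes g)$. Define $Q$ and $D$ like $Q_N$ and $D_N$, with $W_s$ in place of $Z_s$. Their increments have variance at most a constant times the distance between the parameters, locally. So we may take versions that are locally H\"older continuous with exponent $1/3$.

\begin{lemma}\label{L:Donsker}
On compact parameter sets, the fields $Q_N$, $D_N$ and $Z_s(k_{c,a})$ converge in law, uniformly, to continuous Gaussian fields. In particular they are $O_\P(1)$ and asymptotically equicontinuous in probability. For balls $B(c,r)\subset\B$, the limit of $D_N$ is $D$.
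\end{lemma}
\begin{proof}
The functions $\one_B$, $x_j\one_B$ and $|x|^2\one_B$, with $B$ a ball, form VC classes that are bounded on $\B$, hence Donsker classes. For a Donsker class the sequential empirical process converges uniformly to the Kiefer process \cite[Theorem 2.12.1]{VW}. In our normalization the limit of $Z_s(g)$ is $W_s(g\one_\B)-L^{-1}W_s(\one_\B)\int_\B g\dd m$. The second term vanishes for $g=(x-c)\one_{B(c,r)}$ when $B(c,r)\subset\B$.
\end{proof}

Finally, define the martingale
\[
\MM_t=\eps\sum_{n=M}^{n(t)-1}\Big(k_{\mu[n],A[n]^2}(\zeta_{n+1})-L^{-1}h(\mu[n],A[n]^2)\Big)\,.
\]
It is $O_\P(1)$ by Doob's inequality. Summing Lemma~\ref{L:step} gives, for $s_*\le u\le t\le S$,
\begin{equation}\label{E:energy}
G_t-G_u\le-\int_u^th(\mu_s,A_s^2)\dd s-\eps(\MM_t-\MM_u)+C\eps^2\,.
\end{equation}

\section{The core is a shrinking ball}\label{S:ball}
For $s\ge s_*$, let $a(s)$ be the least $a$ such that $s\,p(0,a)=1$, and put $R_s=\sqrt{a(s)}$. The function $a$ is continuous and decreasing, and $R_s=s^{-1/d}$ for $s\ge1$. We compare $G_s$ with
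\[
e(s)=\max_{b\ge0}\big(b-s\,h(0,b)\big)=a(s)-s\,h(0,a(s))\,.
\]
This satisfies $e'(s)=-h(0,a(s))=(e(s)-a(s))/s$ and $e(s_*)=\E|\zeta_1|^2$. Put $E_s=G_s-e(s)$ and $k_s=k_{\mu_s,a(s)}$.

For every $b\ge0$ we have the identity
\begin{equation}\label{E:identity}
G_s-b+P_s(k_{\mu_s,b})=\int k_{\mu_s,b}\dd(P_s-\pi_s)+\int(|x-\mu_s|^2-b)_+\dd\pi_s\ \ge\ 0\,.
\end{equation}
Taking $b=a(s)$ shows that $\Delta_s:=E_s+\eps Z_s(k_s)$ is a sum of three non-negative terms:
\begin{multline}\label{E:Delta}
\Delta_s=\int k_s\dd(P_s-\pi_s)+\int(|x-\mu_s|^2-a(s))_+\dd\pi_s\\
+s\big(h(0,a(s))-h(\mu_s,a(s))\big)\,.
\end{multline}
For $s\ge1$, the third term equals $s\int_{\B^c}k_s\dd m$. For these times we also introduce the \emph{vacancy measure}
\[
\V_s=P_s-\pi_s+s\,m|_{\B^c}=s\,m+\eps Z_s-\pi_s\ \ge\ 0\,.
\]

\begin{prop}\label{P:ball}
\begin{itemize}
\item[(a)] On $[s_*,S]$, $\Delta_s$ and $E_s$ are $O_\P(\eps)$, and $(R_s-A_s)_+=o_\P(1)$. Moreover $\int_{s_*}^S|A_s^2-a(s)|\dd s=O_\P(\eps)$.
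\item[(b)] $|\mu_t-\mu_s|\le R_s-R_t+o_\P(1)$ for $s_*\le s\le t\le S$ with $t\ge1$. Also $\mu_1=o_\P(1)$.
\item[(c)] There is $\delta_N=o_\P(1)$ such that $\V_t(B(\mu_t,R_t-\delta_N))=0$ for all $t\in[1,S]$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The ball $B(\mu_s,A_s)$ contains the core. So, with $K=\sup|Q_N|=O_\P(1)$,
\[
1\le P_s(B(\mu_s,A_s))\le s\,p(0,A_s^2)+\eps K\,.
\]
When $\eps K\le1/2$, this gives $A_s^2\ge a(s+2S\eps K)$. Since $a$ is continuous, bounded and monotone, we get $(R_s-A_s)_+=o_\P(1)$ and
\begin{equation}\label{E:lowerA}
\int_{s_*}^S(a(s)-A_s^2)_+\dd s=O_\P(\eps)\,.
\end{equation}

By \eqref{E:identity} with $b=A_s^2$, we have $s\,h(\mu_s,A_s^2)\ge A_s^2-G_s-O_\P(\eps)$. Also $G_{s_*}\le M^{-1}\sum_{i\le M}|\zeta_i|^2=e(s_*)+O_\P(\eps)$. Insert these bounds in \eqref{E:energy} and subtract the equation for $e$:
\begin{equation}\label{E:Gronwall}
E_t\le O_\P(\eps)+\int_{s_*}^t\frac{E_s-(A_s^2-a(s))}{s}\dd s\,.
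\end{equation}
By \eqref{E:lowerA} and Gronwall's lemma, $E_t\le O_\P(\eps)$. As $\Delta_t\ge0$, both $E_t$ and $\Delta_t$ are $O_\P(\eps)$. Then \eqref{E:lowerA} and \eqref{E:Gronwall} bound the integral of $(A_s^2-a(s))_+$ as well.

(b) Put $f(x)=\min\{k_t(x),(|x-\mu_s|^2-a(s))_+\}$. Since $P_s-\pi_s\le P_t-\pi_t$, equation \eqref{E:Delta} gives
\[
P_s(f)\le\Delta_t+\Delta_s\,,\qquad\int_{\B^c}f\dd m\le\int_{\B^c}k_t\dd m\le\Delta_t\,.
\]
These functions $f$ are uniformly bounded and uniformly Lipschitz on $\B$, so the law of large numbers yields $\int_{\R^d}f\dd m=o_\P(1)$.

If $|\mu_t-\mu_s|\ge R_s-R_t+\delta$, then $B(\mu_t,R_t)\setminus B(\mu_s,R_s)$ contains an open ball of radius $\min(\delta/2,R_S)$. In that case $\int f\dd m$ is at least a positive constant depending only on $\delta$ and $S$. This proves the first claim.

Similarly, $\B^c$ contains a half-space through each of its points, so $\int_{\B^c}k_t\dd m=o_\P(1)$ implies
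\begin{equation}\label{E:inside}
B(\mu_t,R_t-o_\P(1))\subset\B\qquad(1\le t\le S)\,.
\end{equation}
At $t=1$, condition (C2) and compactness give $\mu_1=o_\P(1)$.

(c) Suppose $y$ is discarded at a step taken from time $s\le t$. By Lemma~\ref{L:step} and (a), $|y-\mu_s|\ge R_s-o_\P(1)$. By (b), $|y-\mu_t|\ge R_t-o_\P(1)$. Together with \eqref{E:inside}, this proves (c).
\end{proof}

\section{The centre follows the noise at full speed}\label{S:energy}
In this section $s\in[1,S]$, so $a(s)=R_s^2=s^{-2/d}$. Abbreviate $D_N(s)=D_N(s,\mu_s,R_s)$ and $Q_N(s)=Q_N(s,\mu_s,R_s)$.

\begin{lemma}\label{L:defect}
$\int_1^S\Delta_s\dd s=o_\P(\eps)$.
\end{lemma}
\begin{proof}
Let $w_s$ be the $\pi_s$-mass outside $B(\mu_s,R_s)$. It lies in $B(\mu_s,A_s)$ and $\pi_s\le P_s$, so $w_s\le C|A_s-R_s|+O_\P(\eps)$. Also $\V_s(B(\mu_s,R_s))=w_s+\eps Q_N(s)$. By Proposition~\ref{P:ball}(c), $k_s\le C\delta_N$ holds $\V_s$-almost everywhere. Hence \eqref{E:Delta} gives
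\[
\Delta_s\le C\big(\delta_N+|A_s-R_s|\big)\big(|A_s-R_s|+O_\P(\eps)\big)\,.
\]
Use this when $|A_s-R_s|\le\sqrt\eps$, and use $\Delta_s=O_\P(\eps)$ otherwise. In both cases $\Delta_s\le o_\P(1)(|A_s-R_s|+\eps)$. Now integrate and apply Proposition~\ref{P:ball}(a).
\end{proof}

The core is balanced about $\mu_s$, while the full sample in the same ball is not. The difference must be carried by discarded points, and this forces $A_s$ to be larger than it would otherwise be.

\begin{lemma}\label{L:dissipation}
$\displaystyle\frac{A_s^2-a(s)}{s}\ge\eps\Big(2|R_s'|\,|D_N(s)|+a'(s)Q_N(s)\Big)-o_\P(\eps)$.
\end{lemma}
\begin{proof}
The measure $\pi_s$ is carried by $B=B(\mu_s,A_s)$, and has mass $1$ and mean $\mu_s$. Therefore
\begin{align*}
\V_s(B)&=(A_s/R_s)^d-1+\eps Q_N(s,\mu_s,A_s)\,,\\
\int_B(x-\mu_s)\dd\V_s&=\eps D_N(s,\mu_s,A_s)\,.
\end{align*}
Since $\V_s\ge0$, the second quantity has norm at most $A_s$ times the first. Thus
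\[
(A_s/R_s)^d\ge1+\eps\big(|D_N(s,\mu_s,A_s)|/A_s-Q_N(s,\mu_s,A_s)\big)\,.
\]
In particular $A_s\ge R_s-O_\P(\eps)$. If $A_s>R_s+\sqrt\eps$, the lemma is immediate. Otherwise, by equicontinuity, we may replace $A_s$ by $R_s$ on the right at a cost of $o_\P(\eps)$. Raise both sides to the power $2/d$, subtract $1$, and multiply by $R_s^2/s$. The claim follows because $R_s'=-R_s/(ds)$ and $a'(s)=-2R_s^2/(ds)$.
\end{proof}

\begin{prop}\label{P:equation}
The paths $(\mu_s)_{s\in[1,S]}$ are tight for the uniform norm. Every subsequential limit $c$ can be realized on the same probability space as $W$ so that a.s.\ $c$ is Lipschitz, $c(1)=0$, and for almost every $s$
\[
|c'(s)|\le|R_s'|\,,\qquad c'(s)\cdot D(s,c(s),R_s)=|R_s'|\,|D(s,c(s),R_s)|\,.
\]
\end{prop}

\begin{proof}
Tightness, $c(1)=0$ and the speed bound follow from Proposition~\ref{P:ball}(b). Pass to a subsequence along which $(\mu,D_N)$ converges jointly. The limiting balls $B(c(s),R_s)$ lie in $B(0,1)\subset\B$. So, after enlarging the probability space, we may take the limiting field on these balls to be $D$.

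By convexity of $h$ in $a$, and by \eqref{E:Delta},
\[
h(\mu_s,A_s^2)-h(0,a(s))\ge p(\mu_s,a(s))\,(A_s^2-a(s))-\Delta_s/s\,.
\]
By \eqref{E:inside}, $p(\mu_s,a(s))=1/s+o_\P(1)$. Hence \eqref{E:energy}, Proposition~\ref{P:ball}(a) and Lemma~\ref{L:defect} give, uniformly in $u\in[1,S]$,
\[
E_S-E_u\le-\int_u^S\frac{A_s^2-a(s)}s\dd s-\eps(\MM_S-\MM_u)+o_\P(\eps)\,.
\]
Put $J_t=Z_t(k_t)-\MM_t$. Substitute $E_t=\Delta_t-\eps Z_t(k_t)$, and use $\Delta_S\ge0$ and Lemma~\ref{L:dissipation}:
\[
J_S-J_u\ge\int_u^S\big(2|R_s'|\,|D_N(s)|+a'(s)Q_N(s)\big)\dd s-\frac{\Delta_u}\eps-o_\P(1)\,.
\]
By Lemma~\ref{L:defect} we can choose a random $u=1+o_\P(1)$ with $\Delta_u=o_\P(\eps)$. For this choice $J_u-J_1=o_\P(1)$, by equicontinuity and Doob's inequality. Therefore
\begin{equation}\label{E:J}
J_S-J_1\ge\int_1^S\big(2|R_s'|\,|D_N(s)|+a'(s)Q_N(s)\big)\dd s-o_\P(1)\,.
\end{equation}

We now compute the left side. Take a partition $(t_j)$ of $[1,S]$ into intervals of length $\ell$. Call a quantity \emph{negligible} if it tends to zero in probability as first $N\to\infty$ and then $\ell\to0$. Write
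\[
J_S-J_1=\sum_jZ_{t_{j+1}}(k_{t_{j+1}}-k_{t_j})+\Big[\sum_j(Z_{t_{j+1}}-Z_{t_j})(k_{t_j})-(\MM_S-\MM_1)\Big]\,.
\]
For fixed $\ell$, the bracket is, up to $O(\eps)$, a sum of martingale differences. Its variance is at most
\[
C\,\E\sum_j\int_{t_j}^{t_{j+1}}\big(|\mu_s-\mu_{t_j}|^2+|A_s^2-a(t_j)|^2\big)\dd s+o(1)\le C\ell^2+o(1)\,,
\]
by Proposition~\ref{P:ball}. So the bracket is negligible.

Along any line segment in the $(c,a)$ variables, $Z_t(k_{c,a})$ is the integral of $2D_N\cdot\mathrm{d}c+Q_N\dd a$, with both fields evaluated at $(t,c,\sqrt a)$. Moreover $\sum_j|\mu_{t_{j+1}}-\mu_{t_j}|\le1+o_\P(1)$. By equicontinuity, the first sum therefore differs negligibly from
\[
\sum_j\Big(2D_N(t_j)\cdot(\mu_{t_{j+1}}-\mu_{t_j})+Q_N(t_j)\big(a(t_{j+1})-a(t_j)\big)\Big)\,.
\]
Replace the integral in \eqref{E:J} by its Riemann--Stieltjes sum, again with a negligible error. The terms involving $Q_N$ cancel. We conclude that the negative part of
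\[
\sum_j\Big(D_N(t_j)\cdot(\mu_{t_{j+1}}-\mu_{t_j})-|D_N(t_j)|\,(R_{t_j}-R_{t_{j+1}})\Big)
\]
is negligible. Letting $N\to\infty$ and then $\ell\to0$ gives
\[
\int_1^S\big(c'(s)\cdot D(s,c(s),R_s)-|R_s'|\,|D(s,c(s),R_s)|\big)\dd s\ge0\quad\text{a.s.}
\]
By the speed bound the integrand is non-positive, so it vanishes almost everywhere.
\end{proof}

\section{The limiting equation has a unique solution in law}\label{S:unique}
We now use the clock $\tau=1-R_s\in[0,T]$, where $T=1-S^{-1/d}$. Define
\[
\Theta(\tau,c)=\sqrt{d+2}\;r^{-d-2}\,D(r^{-d},c,r)\,,\qquad r=1-\tau\,.
\]
In this clock, the paths of Proposition~\ref{P:equation} are Lipschitz and satisfy
\begin{equation}\label{E:ODE}
c(0)=0\,,\qquad|c'|\le1\,,\qquad c'(\tau)\cdot\Theta(\tau,c(\tau))=|\Theta(\tau,c(\tau))|\quad\text{a.e.}
\end{equation}
Formally $c'=U(\Theta)$. The field $\Theta$ is only as regular as a Brownian path, so uniqueness is not automatic even when $U$ is smoothed.

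\begin{prop}\label{P:smooth}
Let $\varphi:\R^d\to B(0,1)$ be smooth, with bounded first and second derivatives and symmetric Jacobian $\nabla\varphi$. Then a.s.\ the equation
\begin{equation}\label{E:smooth}
c'(\tau)=\varphi\big(\Theta(\tau,c(\tau))\big)\,,\qquad c(0)=0\,,
\end{equation}
has exactly one solution on $[0,T]$. The process $\Theta(\tau,c(\tau))$ has the law of $\beta((1-\tau)^{-2d-2})$.
\end{prop}

Solutions exist by Peano's theorem. To prove the rest, we construct a smooth discrete flow that meets fresh noise at each step. We bound its derivative uniformly in the step size, and then show that it approximates every solution.

\subsection{A discrete flow}
Let $\eta>0$ be small, with $T/\eta$ an integer. Put
\[
\tau_k=k\eta\,,\qquad r_k=1-\tau_k\,,\qquad s_k=r_k^{-d}\,,\qquad\alpha_k=\sqrt{d+2}\;r_k^{-d-2}\,,
\]
and let $\kappa=\eta^{1/3}$ and $\psi=(1-\kappa)\varphi$. Fix a smooth non-decreasing function $\omega$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

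A \emph{state} is a pair $(c,v)\in\R^d\times\R^d$. Given a state at stage $k$, put $u=\psi(v)$. The balls
\[
B^t=B(c+t\eta u,\,r_k-t\eta)\,,\qquad0\le t\le1\,,
\]
are strictly nested, because $|u|\le1-\kappa$. The shell between $\partial B^0$ and $\partial B^1$ has coordinates $(t,\theta)$, with $|\theta|=1$, in which
\begin{equation}\label{E:shell}
x=c+t\eta u+(r_k-t\eta)\theta\,,\qquad\mathrm{d}m=d\,(r_k-t\eta)^{d-1}\eta\,(1-u\cdot\theta)\dd t\,\sigma(\mathrm{d}\theta)\,.
\end{equation}
Here $\sigma$ is the uniform probability measure on the unit sphere. Define
\[
\chi=\int_0^1\omega'(t)\one_{B^t}\dd t\,,\qquad g(x)=(x-c)\chi(x)\,.
\]
Thus $\chi=1$ on $B^1$, $\chi=0$ off $B^0$, and $\chi=\omega(t)$ on the shell. By the implicit function theorem, $g$ is smooth in $(x,c,u)$. So $W_s(g)$ has a version that is smooth in $(c,u)$, whose derivatives are found by differentiating $g$. One step of the flow is the map
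\[
\Psi_k(c,v)=\big(c+\eta\psi(v),\ \alpha_{k+1}W_{s_{k+1}}(g)\big)\,.
\]
For $j\le i$, let $\Phi_{j,i}(c,v)$ be the first component of $\Psi_{i-1}\circ\dots\circ\Psi_j(c,v)$, with $\Phi_{i,i}(c,v)=c$.

Let $\Omega_K$ be the event that $Q$ and $D$ are bounded by $K$, and are $\frac13$-H\"older with constant $K$, on $[1,S]\times B(0,3)\times[1-T,1]$. Then $\P(\Omega_K)\to1$ as $K\to\infty$. From now on, constants may depend on $d,T,\varphi,K$, but not on $\eta$.

By the stochastic Fubini theorem and continuity, a.s.\ for all states, $W_s(g)$ is the $\omega'(t)\dd t$-average of $D+t\eta uQ$ evaluated on the balls $B^t$. Hence on $\Omega_K$, for $|c|\le3-\eta$ and any $v$, the state $(c^+,v^+)=\Psi_k(c,v)$ satisfies
\begin{equation}\label{E:track}
|v^+-\Theta(\tau_{k+1},c^+)|\le C\eta^{1/3}\,.
\end{equation}

The next lemma describes what is known about the noise inside a ball when only its mass and first moment have been observed. It is proved in the appendix. Inner products and the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ refer to $m$, and vector-valued functions are treated coordinatewise.

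\begin{lemma}\label{L:conditioning}
At stages $k=j,j+1,\dots$, observe $W_{s_k}(f)$ for $f$ in a finite list, and let $\F_k$ be generated by the observations up to stage $k$. Suppose that:
\begin{itemize}
\item the list at stage $k$ and a ball $B_k=B(c_k,r_k)$ are $\F_{k-1}$-measurable (deterministic if $k=j$), and $B_{k+1}\subset B_k$;
\item each function in that list is affine on $B_k$, and the list includes $\one_{B_k}$ and $(x-c_k)\one_{B_k}$.
\end{itemize}
Let $\Pi_k$ be the orthogonal projection onto the functions that are affine on $B_k$ and zero elsewhere. Given $\F_k$, the variables $W_{s_{k+1}}(f)$, for $\F_k$-measurable $f$ vanishing off $B_k$, are jointly Gaussian. Their means are $W_{s_k}(\Pi_kf)$ and their covariances are
\[
s_{k+1}\langle f,\tilde f\rangle-s_k\langle\Pi_kf,\Pi_k\tilde f\rangle\,.
\]
\end{lemma}

We shall use it together with the elementary bounds
\begin{equation}\label{E:Pi}
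\|\Pi_kf\|_\infty\le C\|f\|_1\,,\qquad|W_{s_k}(\Pi_kf)|\le C\|f\|_1\,(|Q|+|D|)(s_k,c_k,r_k)\,.
\end{equation}

\subsection{The derivative of the flow}
Let $\mathcal U=B(0,2)\times B(0,K')$, where $K'$ is a constant that exceeds $|\Theta|+1$ on $[0,T]\times B(0,3)$ whenever $\Omega_K$ occurs.

\begin{lemma}\label{L:derivative}
Let $q=10d$. For all small $\eta$, all $j\le i\le T/\eta$ and all $(c,v)\in\mathcal U$,
\[
\E\big[\,|\nabla\Phi_{j,i}(c,v)|^q\,;\,\Omega_K\big]\le C\,.
\]
\end{lemma}

\begin{proof}
Let $(c_k,v_k)_{k\ge j}$ be the orbit of $(c,v)$. A dot denotes the derivative with respect to the initial state in a fixed unit direction. Consider step $k$, and put $u=\psi(v_k)$ and $b=|\dot c_k|+|\dot c_{k+1}|$. Differentiating $|x-c_k-t\eta u|=r_k-t\eta$ at fixed $x$, and using $\eta\dot u=\dot c_{k+1}-\dot c_k$, we find
\[
\dot g=-\dot c_k\,\chi+(x-c_k)\,\omega'(t)\,\frac{\theta\cdot\big((1-t)\dot c_k+t\dot c_{k+1}\big)}{\eta\,(1-u\cdot\theta)}\,.
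\]
The second term is present only on the shell. Since $1-u\cdot\theta\ge\kappa$, formula \eqref{E:shell} gives
\begin{equation}\label{E:norms}
\|\dot g\|_1\le Cb\,,\qquad\|\dot g\|_2\le Cb\,(\eta\kappa)^{-1/2}\,.
\end{equation}

The factor $\kappa^{-1/2}$ comes from the side of the ball that hardly moves, and it disappears after multiplication by $\nabla\psi(v_k)$. To see this, note that $v\mapsto1-\psi(v)\cdot\theta$ is non-negative with bounded Hessian. By Taylor's formula, the square of its gradient is at most a constant times its value (Glaeser's inequality). As $\nabla\psi$ is symmetric, this says that $|\nabla\psi(v_k)\theta|^2\le C(1-u\cdot\theta)$. On the shell, $x-c_k=(r_k-t\eta)\theta+O(\eta)$, and $\eta^2\le\kappa\le1-u\cdot\theta$. So \eqref{E:shell} gives
\begin{equation}\label{E:gain}
\|\nabla\psi(v_k)\dot g\|_2\le Cb\,\eta^{-1/2}\,.
\end{equation}

We apply Lemma~\ref{L:conditioning} with $B_k=B(c_k,r_k)$. At each stage we observe the mass and first moment of the current ball. At stage $k+1$ we also observe the functions $g$ and $\dot g$ of step $k$, which are affine on $B_{k+1}$. Then $v_k$, $\dot v_k$, $c_{k+1}$, $\dot c_{k+1}$, $g$ and $\dot g$ are all $\F_k$-measurable, as required.

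Let $H_k\in\F_k$ be the event that $|Q|,|D|\le K$ at $(s_k,c_k,r_k)$ and, if $k>j$, that $|v_k-\Theta(\tau_k,c_k)|\le\sqrt\kappa$. By \eqref{E:track}, $\Omega_K\subset H_k$ for small $\eta$. We work on $H_k$, conditionally on $\F_k$, and write $\|\cdot\|_{(q)}$ for conditional $L^q$ norms. The pair
\[
(v_{k+1},\dot v_{k+1})=\alpha_{k+1}\big(W_{s_{k+1}}(g),W_{s_{k+1}}(\dot g)\big)
\]
is Gaussian. By \eqref{E:Pi}, \eqref{E:norms} and $\|g\|_\infty\le C$, both the mean of $\dot v_{k+1}$ and its covariance with $v_{k+1}$ are $O(b)$. Put
\[
z=\dot c_{k+2}-\dot c_{k+1}=\eta\,\nabla\psi(v_{k+1})\,\dot v_{k+1}\,.
\]
Gaussian integration by parts yields
\begin{equation}\label{E:mean}
|\E(z\mid\F_k)|\le C\eta b\,.
\end{equation}

For $k=j$ we use only the crude bound $\|z\|_{(q)}\le C\eta b(\eta\kappa)^{-1/2}\le Cb$.

Now let $k>j$. The function $g-(x-c_k)\one_{B_k}$ is bounded and lives on the shell, so it has $L^1$ norm $O(\eta)$ and $L^2$ norm $O(\sqrt\eta)$. The increments $s_{k+1}-s_k$ and $\alpha_{k+1}-\alpha_k$ are $O(\eta)$. Lemma~\ref{L:conditioning} therefore gives $\|v_{k+1}-\Theta(\tau_k,c_k)\|_{(2q)}\le C\sqrt\eta$, and hence $\|v_{k+1}-v_k\|_{(2q)}\le C\sqrt\kappa$. By \eqref{E:norms} and \eqref{E:gain},
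\begin{equation}\label{E:moment}
\|z\|_{(q)}\le\eta\,\|\nabla\psi(v_k)\dot v_{k+1}\|_{(q)}+C\eta\,\|v_{k+1}-v_k\|_{(2q)}\|\dot v_{k+1}\|_{(2q)}\le Cb\sqrt\eta\,.
\end{equation}
Insert \eqref{E:mean} and \eqref{E:moment} in the inequality
\[
|y+z|^q\le|y|^q+q|y|^{q-2}y\cdot z+C(|y|^{q-2}|z|^2+|z|^q)\,,
\]
with $y=\dot c_{k+1}$. On $H_k$ we obtain $\E(|\dot c_{k+2}|^q\mid\F_k)\le|\dot c_{k+1}|^q+C\eta b^q$.

Put $f_k=\E[\,|\dot c_{k+1}|^q;H_j\cap\dots\cap H_{k-1}]$. We have shown that $f_j$ and $f_{j+1}$ are bounded, and that $f_{k+1}\le f_k+C\eta(f_k+f_{k-1})$ for $k>j$. There are at most $1/\eta$ steps, so $f_k\le C$ throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:smooth}]
Let $\Lambda_{j,i}$ be the H\"older seminorm of $\Phi_{j,i}$ on $\mathcal U\subset\R^{2d}$, with exponent $1-2d/q=4/5$. By Morrey's inequality and Lemma~\ref{L:derivative}, $\E[\Lambda_{j,i};\Omega_K]\le C$.

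Work on $\Omega_K$, and let $c$ be \emph{any} solution of \eqref{E:smooth}. Set $v_0=\Theta(0,0)$, and define recursively $(\tilde c_{k+1},v_{k+1})=\Psi_k(c(\tau_k),v_k)$. Clearly $|\tilde c_k-c(\tau_k)|\le2\eta$. So \eqref{E:track} gives $|v_k-\Theta(\tau,c(\tau))|\le C\eta^{1/3}$ for $\tau\in[\tau_k,\tau_{k+1}]$. Comparing $\psi(v_k)$ with $c'$ on this interval, we get
\[
|\tilde c_{k+1}-c(\tau_{k+1})|\le C\eta^{4/3}\,.
\]

Let $\hat c_i=\Phi_{0,i}(0,v_0)$, which does not depend on the choice of solution. Since $\Phi_{k-1,i}(c(\tau_{k-1}),v_{k-1})=\Phi_{k,i}(\tilde c_k,v_k)$, telescoping gives
\[
|c(\tau_i)-\hat c_i|\le\sum_{k=1}^i\big|\Phi_{k,i}(c(\tau_k),v_k)-\Phi_{k,i}(\tilde c_k,v_k)\big|\le C\eta^{16/15}\sum_{k=1}^i\Lambda_{k,i}\,.
\]
The right side is the same for all solutions, and its expectation on $\Omega_K$ is at most $C\eta^{1/15}$. Take $i=\lfloor\tau/\eta\rfloor$, and let $\eta\to0$ and then $K\to\infty$. For each $\tau$, all solutions a.s.\ agree at $\tau$, and $\hat c_{\lfloor\tau/\eta\rfloor}\to c(\tau)$ in probability. Uniqueness follows by considering rational $\tau$.

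To find the law, apply Lemma~\ref{L:conditioning} to the orbit of $(0,v_0)$, with $B_k=B(\hat c_k,r_k)$. This is allowed because $v_0$ is observed at stage $0$. We have $\int_{B(0,r)}xx^{\mathsf T}\dd m=r^{d+2}I/(d+2)$, and so
\[
\Pi_k\big[(x-\hat c_{k+1})\one_{B_{k+1}}\big]=(r_{k+1}/r_k)^{d+2}\,(x-\hat c_k)\one_{B_k}\,.
\]
It follows that, given $\F_k$, the vector $\Theta(\tau_{k+1},\hat c_{k+1})$ is Gaussian with mean $\Theta(\tau_k,\hat c_k)$ and covariance
\[
\big(s_{k+1}r_{k+1}^{-d-2}-s_kr_k^{-d-2}\big)I=\big(r_{k+1}^{-2d-2}-r_k^{-2d-2}\big)I\,.
\]
Also $\Theta(0,0)$ is standard normal. Thus $(\Theta(\tau_k,\hat c_k))_k$ has exactly the law of $(\beta(r_k^{-2d-2}))_k$. Now let $\eta\to0$ and use the continuity of $\Theta$.
\end{proof}

\subsection{Removing the smoothing}
\begin{prop}\label{P:law}
Any random path $c$ that a.s.\ satisfies \eqref{E:ODE} has the law of
\[
\tau\mapsto\int_{1-\tau}^1U\big(\beta(r^{-2d-2})\big)\dd r\,.
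\]
\end{prop}

\begin{proof}
Suppose first that $d\ge2$. Let $c^\delta$ solve \eqref{E:smooth} for the gradient field $\varphi(v)=\omega(|v|/\delta)U(v)$. Consider the event that $|\Theta(\tau,c^\delta(\tau))|>\delta$ throughout $[0,T]$. Its probability tends to $1$ as $\delta\to0$, because $\beta$ does not return to the origin.

Until $|\Theta(\tau,c(\tau))|$ first falls to $\delta$ or below, $c$ solves the same equation as $c^\delta$. By Peano's theorem this piece extends to a solution on $[0,T]$, so it coincides with $c^\delta$. On the above event, therefore, $c=c^\delta$ on all of $[0,T]$, and $(c^\delta)'=U(\Theta(\tau,c^\delta))$. The claim follows from Proposition~\ref{P:smooth}.

For $d=1$, let $c^\pm$ solve \eqref{E:smooth} for $\varphi^+(v)=2\omega(2+v/\delta)-1$ and $\varphi^-(v)=-\varphi^+(-v)$. We claim that $c\le c^+$. If not, there is a time $\tau_0$ with $c(\tau_0)=c^+(\tau_0)$ such that $c>c^+$ on an interval just after $\tau_0$. If $\Theta(\tau_0,c(\tau_0))<0$, then $c'=-1$ just after $\tau_0$. Otherwise $\Theta>-\delta$ nearby, and $(c^+)'=1$ just after $\tau_0$. Both cases are impossible, since both paths have speed at most $1$. Similarly $c\ge c^-$.

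By Proposition~\ref{P:smooth}, $c^+$ and $c^-$ both converge in law to the stated process as $\delta\to0$. In particular $\E(c^+(\tau)-c^-(\tau))\to0$ for each $\tau$. Since the paths are $1$-Lipschitz, $c^+\to c$ uniformly in probability.
\end{proof}

\section{Proof of Theorems~\ref{T:point} and~\ref{T:path}}\label{S:proofs}
By time inversion, $U(\beta(1/t))$ and $U(\beta(t))$ have the same law as processes. So Propositions~\ref{P:equation} and~\ref{P:law} show that $\Gamma_N$ converges in law to $\Gamma$ on $[r_0,1]$, for every $r_0=S^{-1/d}\in(0,1)$.

By Proposition~\ref{P:ball}(a), the bounded variables $G_S$ converge in probability to $e(S)\le r_0^2$. Lemma~\ref{L:length} then gives
\[
\limsup_{N\to\infty}\ \E\sup_{0\le r\le r_0}|\Gamma_N(r)-\Gamma_N(r_0)|\le11\cdot6^d\,r_0\,.
\]
Also $|\Gamma(r)-\Gamma(r_0)|\le r_0$ for $r\le r_0$. Letting $r_0\to0$ proves convergence on $[0,1]$. Evaluation at $r=0$ proves Theorem~\ref{T:point}.

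Finally, fix $s=r^{-d}$ and consider any subsequential limit $(c,\pi)$ in law of $(\mu_s,\pi_s)$. Since $\Delta_s\to0$ in probability, \eqref{E:Delta} shows that $\pi$ is carried by $B(c,r)$. Since $\pi_s\le P_s$, we have $\pi\le s\,m$. But $s\,m(B(c,r))=1$, so $\pi$ is the uniform distribution on $B(c,r)$. This completes the proof of Theorem~\ref{T:path}. \qed

\section{The limit law}\label{S:law}
In this section we prove Theorem~\ref{T:law}.

\emph{Support.} Clearly $|\Xi_d|\le1$. The functional defining $\Xi_d$ is continuous at every path that is non-zero almost everywhere. Paths that point along a unit vector $\theta$ up to some time, and along $-\theta$ afterwards, give every value in $B(0,1)$. Since Wiener measure has full support, so does $\Xi_d$ in this ball.

\emph{Absolute continuity.} Put $w=\beta(1)$ and $y(r)=\beta(r^{-2d-2})-w$ for $0<r\le1$. Then $y$ is independent of $w$, and $\Xi_d$ has the law of $H(w)$, where
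\[
H(x)=\int_0^1U(x+y(r))\dd r\,.
\]
The map $H$ is a subgradient of the convex function $\int_0^1(|x+y(r)|-|y(r)|)\dd r$. By Alexandrov's theorem it is differentiable almost everywhere, and hence a.s.\ at $w$.

If $d\ge2$, Fatou's lemma gives, for every unit vector $\theta$,
\[
\theta\cdot\nabla H(w)\theta\ge\int_0^1\frac{1-(\theta\cdot U(w+y(r)))^2}{|w+y(r)|}\dd r>0\,,
\]
because the Brownian path does not lie in a line. If $d=1$, then
\[
H'(w)\ge\liminf_{\delta\downarrow0}\ \delta^{-1}\lambda\{r\in(0,1]:|\beta(r^{-4})|<\delta\}>0\,,
\]
because $\beta$ accumulates local time at $0$ after time $1$. By the area formula, the preimage under $H$ of a null set meets $\{\det\nabla H\ne0\}$ in a null set. As $w$ has a density, $H(w)$ is absolutely continuous given $y$, and therefore also unconditionally.

\emph{The case $d=1$.} For $r'<r$, the indicators of $\{\beta(r'^4)>0\}$ and $\{\beta(r^4)>0\}$ have covariance $(2\pi)^{-1}\arcsin((r'/r)^2)$. Integration gives the stated variance. L\'evy's arcsine law for the last zero gives
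\[
\P(\xi_\infty\le x)\ge\P(\beta<0\text{ on }[x^4,1])=\pi^{-1}\arcsin(x^2)\,.
\]

For the upper bound, write $\xi_\infty=\int_0^\infty e^{-t}\one\{O_t>0\}\dd t$, where $O_t=e^{2t}\beta(e^{-4t})$. This is a stationary Ornstein--Uhlenbeck process with Dirichlet form $2\int f'^2\dd\gamma$, where $\gamma$ is the standard Gaussian measure. If $\xi_\infty\le x$, then $O$ is positive for at most one unit of time in $[0,\log(1/x)]$. By Markov's inequality and the Feynman--Kac formula, for every $b>0$,
\[
\P(\xi_\infty\le x)\le e^{b}x^{\nu(b)}\,,\qquad\nu(b)=\inf_{\int f^2\mathrm{d}\gamma=1}\int\big(2f'^2+b\one_{(0,\infty)}f^2\big)\dd\gamma\,.
\]
The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact. So as $b\to\infty$, $\nu(b)$ increases to the same infimum taken over functions vanishing on $(0,\infty)$. That infimum is at least $2$, by the Gaussian Poincar\'e inequality applied to the odd extension of $f$. Hence $\P(\xi_\infty\le x)=x^{2+o(1)}$.

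The only symmetric Beta law with this exponent is $\mathrm{Beta}(2,2)$, whose variance is $1/20$. But $\arcsin(u^2)\ge u^2$ gives $\operatorname{Var}\xi_\infty\ge1/(6\pi)>1/20$. \qed

\section*{Appendix: Proof of Lemma~\ref{L:conditioning}}
In our applications, every function considered is a linear combination of members of finitely many finite-dimensional families on which $W_{s_k}$ has a continuous version. It is this version that is evaluated at random parameters.

Let $\mathcal H_k\subset L^2(\mathrm{d}s\otimes m)$ be the span of the functions $\one_{[0,s_i]}\otimes f$ observed up to stage $k$. We claim that, given $\F_k$, the noise on these families has the law of white noise conditioned on its observed values on $\mathcal H_k$, with $\mathcal H_k$ treated as deterministic. This follows by induction on $k$. Given $\F_k$, the next list is fixed, so the next stage conditions a continuous Gaussian process on finitely many fixed linear functionals.

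It remains to compute the projection of $\one_{[0,s_{k+1}]}\otimes f$ onto $\mathcal H_k$ when $f$ vanishes off $B_k$. The function $\one_{[0,s_k]}\otimes\Pi_kf$ lies in $\mathcal H_k$. If $\tilde f$ was observed at stage $i\le k$, then it is affine on $B_k\subset B_i$, and so
\[
\big\langle\one_{[0,s_{k+1}]}\otimes f-\one_{[0,s_k]}\otimes\Pi_kf,\ \one_{[0,s_i]}\otimes\tilde f\big\rangle=s_i\langle f-\Pi_kf,\tilde f\rangle=0\,.
\]
The projection is therefore $\one_{[0,s_k]}\otimes\Pi_kf$. The stated means and covariances are the usual Gaussian regression formulas. \qed

\end{document}
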